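\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{question}{The question}
\newtheorem{remark}{Remark}

\title{The center of attraction and three body relative equilibria on $\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujiwara and P\'erez-Chavela determined which shapes of three masses on
$\mathbb{S}^2$ form a relative equilibrium ($RE$) under a general potential.
We give short proofs of their conditions.
The three forces are directed along great circles through one point,
and one scalar product shows that this point is on the axis of any
Lagrange $RE$. The eigenvector condition, the angular velocity and the polar
angles follow at once. For Euler $RE$ on a rotating meridian, the equations are
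linear in two suitable unknowns. This gives the determinant condition, without
its non-degeneracy hypothesis.
\end{abstract}

{\bf Math. Subject Class 2020:} 70F07, 70F10, 70F15

\section{Introduction}
Let $q_1,q_2,q_3\in\mathbb{R}^3$ be unit vectors, the positions on
$\mathbb{S}^2$ of three positive masses $m_1,m_2,m_3$, and let $M=m_1+m_2+m_3$.
The arc angles $\sigma_{ij}$, defined by $\cos\sigma_{ij}=(q_i\cdot q_j)$,
make up the {\it shape} of the configuration. They are assumed to lie in $(0,\pi)$.
The motion is governed by the Lagrangian
\begin{equation}\label{lagrangian}
L=\sum\nolimits_k\frac{m_k}{2}|\dot q_k|^2
 +\sum\nolimits_{i<j}m_im_jU(\cos\sigma_{ij}),
\end{equation}
where $U'$ is continuous and never zero on $(-1,1)$.
The force is attractive if $U'>0$ and repulsive if $U'<0$.
A sphere of another radius reduces to this one by a change of the unit of time.

\begin{definition}[Relative equilibrium]
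A solution is a relative equilibrium ($RE$) with angular velocity
$\Omega\in\mathbb{R}^3$ if $\dot q_k=\Omega\times q_k$ for all $k$ and all times.
We put $\omega=|\Omega|$, and speak of a fixed point when $\omega=0$.
\end{definition}

\begin{definition}[Euler and Lagrange $RE$]
A shape is collinear if one great circle contains the three bodies.
A $RE$ is an Euler $RE$ ($ERE$) if its shape is collinear,
and a Lagrange $RE$ ($LRE$) otherwise.
\end{definition}

We are concerned with the following problem.

\begin{question}
Once the masses are fixed, which shapes form a $RE$, and with which $\Omega$?
\end{question}

It was answered by Fujiwara and P\'erez-Chavela \cite{FP}
(see also \cite{FP0}, and \cite{FP2} for applications).
Their main result \cite[Theorem 5]{FP} says that a triangle forms a $LRE$
exactly when an explicit vector $\Psi_L$ is an eigenvector of an explicit
matrix $J$. A companion result \cite[Theorem 3]{FP} characterizes the $ERE$ on
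a rotating meridian by a determinant, provided that a certain discriminant is not zero.
For the main result they use the angular momentum to show that $\Omega$ is a
principal axis of the inertia tensor. They then prove that this tensor is similar to $J$,
analyze the equations of motion in spherical coordinates, and eliminate the polar angles.

Arathoon \cite{Arathoon} later gave another approach, by reduction to the shape space.
There the $RE$ are critical points of the potential on level sets of a simple
eigenvalue of the inertia tensor, and multiple eigenvalues need a separate study.
For collinear motions, see also \cite{Zhu1,BBJP}.

Our proof rests on an old idea.
In the Euclidean three-body problem the lines of the three forces meet at one point,
the {\it center of attraction} or center of force (see for instance \cite{Wintner}).
Comparing it with the center of mass is a classical way to reach Lagrange's triangle.
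The sphere has no center of mass integral, but it does have a center of attraction.
We use it with the equations of motion written in $\mathbb{R}^3$, as in \cite{DPS,DSZ},
and obtain:
\begin{itemize}
\item A proof in a few lines of the condition for $LRE$, with the formulae for
$\Omega$ and the polar angles (Theorem \ref{thmLRE}). It needs no
angular momentum, inertia tensor, spherical coordinates or reduction.
\item A proof of the condition for $ERE$ on a rotating meridian which is valid
for every collinear shape (Theorem \ref{thmERE}).
\end{itemize}
No result from the papers above is used in the proofs.

Section \ref{secCenter} introduces the center of attraction, and
Section \ref{secMotion} reduces the problem to one vector equation per body.
Sections \ref{secEuler} and \ref{secLagrange}, which are independent of each other,
solve these equations for $ERE$ and for $LRE$.
Section \ref{secCot} contains two examples, and Section \ref{secFinal} some closing comments.

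\section{The center of attraction}\label{secCenter}
When the letters $i,j,k$ occur together, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.
We define
\begin{equation}\label{defw}
u_{ij}=u_{ji}=U'(\cos\sigma_{ij}),\qquad
a_k=\frac{1}{u_{ij}},\qquad
P=u_{12}u_{23}u_{31},
\end{equation}
and the vector
\begin{equation}
w=m_1a_1q_1+m_2a_2q_2+m_3a_3q_3.
\end{equation}
The numbers $a_k$ and $P$ depend only on the shape. They are not zero,
and they have the sign of $U'$.

\begin{lemma}\label{lemCenter}
For $k=1,2,3$,
\begin{equation}\label{center}
\sum\nolimits_{\ell\ne k}m_\ell u_{k\ell}\,q_\ell\times q_k=Pa_k\,w\times q_k.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{defw}, $u_{k\ell}=Pa_ka_\ell$ for $\ell\ne k$.
The term $\ell=k$ of $w$ contributes nothing to $w\times q_k$.
\end{proof}

Thus, if $w\ne0$, each force is tangent to a great circle through $w/|w|$.
We call this point the center of attraction.

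\section{Equations of motion}\label{secMotion}

\begin{proposition}\label{propMotion}
The uniform rotation of $q_1,q_2,q_3$ with angular velocity $\Omega$ is a $RE$
if and only if
\begin{equation}\label{RE}
(\Omega\cdot q_k)\,\Omega\times q_k=Pa_k\,w\times q_k,\qquad k=1,2,3.
\end{equation}
\end{proposition}

\begin{proof}
The Euler--Lagrange equations for \eqref{lagrangian} say that
$\ddot q_k-\sum_{\ell\ne k}m_\ell u_{k\ell}q_\ell$ is normal to the sphere at $q_k$.
By Lemma \ref{lemCenter}, this means $\ddot q_k\times q_k=Pa_k\,w\times q_k$.
For the uniform rotation,
$\ddot q_k=\Omega\times(\Omega\times q_k)=(\Omega\cdot q_k)\Omega-\omega^2q_k$,
which gives \eqref{RE}. Both sides of \eqref{RE} turn with the bodies,
so it is enough to impose it at one instant.
\end{proof}

\section{Euler relative equilibrium}\label{secEuler}
In this section the bodies lie in a plane through the origin, with unit normal $n$.

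\subsection{Position of the axis}
The following alternative appears in \cite{Zhu1} for the cotangent potential,
and in \cite{FP} in general.

\begin{proposition}
In an $ERE$, either $(\Omega\cdot n)=0$, or $\Omega$ is a non-zero multiple of $n$.
The second case occurs if and only if $w=0$, and then any multiple of $n$ is allowed.
\end{proposition}

\begin{proof}
The right side of \eqref{RE} is a multiple of $n$. The scalar product with
$n\times q_k$ therefore gives $(\Omega\cdot q_k)(\Omega\cdot n)=0$.
So either $(\Omega\cdot n)=0$, or $\Omega$ is non-zero and orthogonal to every $q_k$.
For such an $\Omega$, \eqref{RE} reads $w\times q_k=0$ for all $k$, that is, $w=0$.
\end{proof}

In the second case the bodies are on the equator.
In the first case, which includes the fixed points, they are on a {\it rotating meridian}.

\subsection{Condition for $ERE$ on a rotating meridian}
Write $q_k=(\cos\alpha_k,\sin\alpha_k,0)^T$ and $\Omega=\omega(\cos\beta,\sin\beta,0)^T$.
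Then $\theta_k=\alpha_k-\beta$ is the signed angle from the axis to the body $k$,
and the differences $\theta_{ij}=\alpha_i-\alpha_j$ do not involve the axis. Put
\[
F_{ij}=m_im_ju_{ij}\sin\theta_{ij},\qquad
G_{ij}=m_im_j\sin2\theta_{ij},\qquad
f_k=\frac{F_{ki}-F_{jk}}{m_k}.
\]

\begin{theorem}[Condition for $ERE$]\label{thmERE}
A collinear shape forms an $ERE$ on a rotating meridian if and only if
\begin{equation}\label{det}
\begin{vmatrix}
G_{12}-G_{23}&G_{31}-G_{12}\\
F_{12}-F_{23}&F_{31}-F_{12}
\end{vmatrix}=0.
\end{equation}
In that case $\Omega$ is unique up to sign among the vectors of the plane.
There is a pair $(i,j)$ with $\sin2\theta_{ij}\ne0$, and for any such pair
\begin{equation}\label{axisERE}
\omega^2\sin2\theta_i=2f_i,\qquad
\omega^2\cos2\theta_i=\frac{2(f_i\cos2\theta_{ij}-f_j)}{\sin2\theta_{ij}}.
\end{equation}
\end{theorem}

\begin{proof}
Only the third component of \eqref{RE} is not trivial. By \eqref{center}, it is
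\begin{equation}\label{meridian}
\tfrac12\omega^2\sin2\theta_k=f_k,\qquad k=1,2,3.
\end{equation}
Let $(x,y)=\frac12\omega^2(\cos2\beta,\sin2\beta)$. Every point of $\mathbb{R}^2$
comes from exactly one pair $\pm\Omega$, and \eqref{meridian} becomes the linear system
\[
x\sin2\alpha_k-y\cos2\alpha_k=f_k,\qquad k=1,2,3.
\]
Its 2 by 2 minors are $-\sin2\theta_{ij}$. They are not all zero, for otherwise
$q_1,q_2,q_3$ would be three mutually orthogonal unit vectors in a plane.
Hence there is at most one solution, and there is one if and only if the
augmented matrix is singular, that is, $\sum_kf_k\sin2\theta_{ij}=0$.
Multiplied by $m_1m_2m_3$, this sum is $\sum_kG_{ij}(F_{ki}-F_{jk})$,
which is the determinant in \eqref{det}.
Finally, \eqref{axisERE} is \eqref{meridian} for the bodies $i$ and $j$,
with $\theta_j=\theta_i-\theta_{ij}$.
\end{proof}

\begin{remark}
In \cite{FP} it is assumed that
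$A=|\sum_\ell m_\ell e^{2\mathrm{i}\alpha_\ell}|$ is not zero.
The formulae given there are recovered as follows.
If $\omega\ne0$, then \eqref{meridian} and $\sum_km_kf_k=0$ give
$\sum_\ell m_\ell e^{-2\mathrm{i}\theta_\ell}=sA$ with $s=\pm1$.
Hence $sAe^{2\mathrm{i}\theta_k}=\sum_\ell m_\ell e^{2\mathrm{i}\theta_{k\ell}}$,
and \eqref{meridian} becomes
$s\omega^2(G_{ki}-G_{jk})/(2A)=F_{ki}-F_{jk}$.
These last equations also hold at a fixed point, and conversely they imply \eqref{det}.
\end{remark}

The shapes with $A=0$, which \cite{FP} leaves to be tested for each potential,
always pass the test.

\begin{cor}\label{corDegenerate}
Every collinear shape with $A=0$ forms an $ERE$ on a rotating meridian.
\end{cor}

\begin{proof}
If $A=0$, then $\sum_\ell m_\ell\sin2\theta_{k\ell}=0$ for each $k$.
Thus $G_{12}=G_{23}=G_{31}$, and the first row in \eqref{det} is zero.
\end{proof}

\section{Lagrange relative equilibrium}\label{secLagrange}
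Let $S=\sum_\ell m_\ell a_\ell^2$. The matrix $J$ and the vector $\Psi_L$ of \cite{FP} are
\[
J_{k\ell}=M\delta_{k\ell}-\sqrt{m_km_\ell}\,(q_k\cdot q_\ell),\qquad
\Psi_L=\frac{(\sqrt{m_1}\,a_1,\sqrt{m_2}\,a_2,\sqrt{m_3}\,a_3)^T}{\sqrt S}.
\]
Both depend only on the masses and the shape.
Since $\sqrt S\,(J\Psi_L)_k=\sqrt{m_k}\,\big(Ma_k-(w\cdot q_k)\big)$,
the equation $J\Psi_L=\lambda\Psi_L$ is the same as
\begin{equation}\label{eigen}
(w\cdot q_k)=\mu a_k,\qquad k=1,2,3,\qquad\text{where }\mu=M-\lambda.
\end{equation}
As before, $\theta_k$ is the angle between $\Omega$ and $q_k$.

\begin{theorem}[Condition for $LRE$]\label{thmLRE}
A non-collinear shape forms a $LRE$ if and only if the force is attractive and
$J\Psi_L=\lambda\Psi_L$ for some $\lambda$.
In that case $\lambda<M$, the possible angular velocities are
$\Omega=\pm\sqrt{P/(M-\lambda)}\;w$, and
\begin{equation}\label{formulae}
\omega^2=PS,\qquad \cos\theta_k=\pm a_k\sqrt{(M-\lambda)/S}.
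\end{equation}
\end{theorem}

\begin{proof}
The $q_k$ are a basis of $\mathbb{R}^3$, and no coordinate of $w$ in this basis
is zero. So $w\times q_k\ne0$ for each $k$.

The scalar product of \eqref{RE} with $\Omega$ gives
$((\Omega\times w)\cdot q_k)=0$ for all $k$.
Hence $\Omega\times w=0$, and any solution has the form $\Omega=tw$.
For $\Omega=tw$ we can cancel $w\times q_k$, and \eqref{RE} is equivalent to
\[
t^2(w\cdot q_k)=Pa_k,\qquad k=1,2,3.
\]
This holds if and only if $t\ne0$ and \eqref{eigen} holds with $\mu=P/t^2$.

Multiplying \eqref{eigen} by $m_ka_k$ and summing gives $|w|^2=\mu S$,
so \eqref{eigen} forces $\mu>0$.
Therefore a real $t$ exists exactly when \eqref{eigen} holds for some $\mu$ and $P>0$,
and then $t=\pm\sqrt{P/\mu}$. Finally, $\omega^2=t^2|w|^2=PS$ and
$\cos\theta_k=\pm(w\cdot q_k)/|w|=\pm a_k\sqrt{\mu/S}$.
\end{proof}

\begin{remark}
This is \cite[Theorem 5]{FP} together with the formulae that accompany it.
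There, non-collinearity is understood, and repulsive forces are excluded in a
separate corollary. Neither restriction can be dropped: a shape with $w=0$ is
collinear and satisfies $J\Psi_L=M\Psi_L$, and replacing $U$ by $-U$ only
changes the sign of $\Psi_L$.
\end{remark}

The other properties of $LRE$ found in \cite{FP} can now be read off.

\begin{cor}
A $LRE$ is never a fixed point. Its bodies lie on one side of the equator,
and one pole is interior to their triangle.
Its axis is a principal axis of the inertia tensor, with moment $\lambda$.
\end{cor}

\begin{proof}
All $a_k$ are positive. So $\omega^2>0$, the $\cos\theta_k$ have one sign,
and $w$ is a positive combination of the $q_k$.
By \eqref{eigen}, the inertia tensor sends $w$ to
$Mw-\sum_km_k(w\cdot q_k)q_k=(M-\mu)w=\lambda w$.
\end{proof}

\begin{cor}
Under an attractive force, a non-collinear equilateral triangle forms a $LRE$
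if and only if $m_1=m_2=m_3$.
\end{cor}

\begin{proof}
If all sides equal $\sigma$, then the $a_k$ are equal, and \eqref{eigen} reads
$\mu=M\cos\sigma+m_k(1-\cos\sigma)$ for $k=1,2,3$.
\end{proof}

\section{Equal masses under the cotangent potential}\label{secCot}
Let $m_k=1$ and $U(\cos\sigma)=\cot\sigma$, so that $a_k=\sin^3\sigma_{ij}$.
We take two shapes from \cite{FP} whose inertia tensor has a multiple eigenvalue.
Neither needs special treatment here.

\subsection{An Euler relative equilibrium}
Let $(\alpha_1,\alpha_2,\alpha_3)=(-\pi/3,\pi/3,0)$. Then $A=0$, so the shape forms
an $ERE$ by Corollary \ref{corDegenerate}. We have $f_3=0$ and $f_1=-8/3$,
and \eqref{axisERE} with $(i,j)=(3,1)$ gives $\theta_3=0\pmod\pi$ and
$\omega^2=32/(3\sqrt3)$. This agrees with the isosceles formula in
\cite[Section 6.1.2]{FP}; the value printed in Section 6.1.1 there lacks a factor $2$.

\subsection{A Lagrange relative equilibrium}
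Let all $\sigma_{ij}=\pi/2$. Then $a_k=P=1$ and $w=q_1+q_2+q_3$,
so \eqref{eigen} holds with $\mu=1$.
Theorem \ref{thmLRE} gives $\Omega=\pm w$, $\omega^2=3$ and $\cos\theta_k=\pm1/\sqrt3$.

\section{Conclusions and final remarks}\label{secFinal}
All the conditions come from the single equation \eqref{RE}.
For a non-collinear shape it puts the center of attraction on the axis, and what
remains of it is $J\Psi_L=\lambda\Psi_L$.
The principal axis property, from which \cite{FP} starts, becomes a consequence.
On a meridian the equation is a linear system of rank two, and on the equator it is $w=0$.

The argument for $LRE$ uses the number three twice: the positions form a basis of
$\mathbb{R}^3$, and three non-zero numbers $u_{k\ell}$ can always be written as
$Pa_ka_\ell$. With more bodies such a factorization is a real restriction,
of the type found by Dziobek for central configurations;
see \cite{Zhu2} for its role in equilibria on spheres.

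\begin{thebibliography}{99}

\bibitem{Arathoon}
P. Arathoon, {\it Relative equilibria of mechanical systems with rotational symmetry},
arXiv:2310.15035.

\bibitem{BBJP}
C. Barrera-Anzaldo, A. Bengochea, C. Jackman, E. P\'erez-Chavela,
{\it Collinear motions in constant curvature spaces, and coplanar motions in $\mathbb{R}^4$},
arXiv:2610.30567.

\bibitem{DPS}
F. Diacu, E. P\'erez-Chavela, M. Santoprete,
{\it The $n$-body problem in spaces of constant curvature. Part I: Relative equilibria},
J. Nonlinear Sci. {\bf 22} (2012), 247--266.

\bibitem{DSZ}
F. Diacu, C. Stoica, S. Zhu,
{\it Central configurations of the curved $N$-body problem}, arXiv:1603.03342.

\bibitem{FP}
T. Fujiwara, E. P\'erez-Chavela, {\it Three-body relative equilibria on $\mathbb{S}^2$},
Regul. Chaotic Dyn. {\bf 28} (2023), 690--706.
Theorem and section numbers refer to arXiv:2309.06603.

\bibitem{FP0}
T. Fujiwara, E. P\'erez-Chavela,
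{\it A new method to study relative equilibria on $\mathbb{S}^2$}, arXiv:2304.13782;
see also arXiv:2202.10351 and arXiv:2202.12708.

\bibitem{FP2}
T. Fujiwara, E. P\'erez-Chavela,
{\it Continuations and bifurcations of relative equilibria for the positively curved
three-body problem}, Regul. Chaotic Dyn. {\bf 29} (2024), 803--824.

\bibitem{Wintner}
A. Wintner, {\it The Analytical Foundations of Celestial Mechanics},
Princeton University Press, 1941.

\bibitem{Zhu1}
S. Zhu, {\it Eulerian relative equilibria of the curved $3$-body problems in $\mathbf{S}^2$},
Proc. Amer. Math. Soc. {\bf 142} (2014), 2837--2848.

\bibitem{Zhu2}
S. Zhu, {\it Dziobek equilibrium configurations on a sphere}, arXiv:1705.03987.

\end{thebibliography}

\end{document}
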